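\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\la}{\lessapprox}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Finite energy bound states]{Finite energy bound states for the defocusing and the supercritical fractional Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct travelling bound states of finite mass and energy for $i\psi_t=(-\Delta)^s\psi\pm|\psi|^{p-1}\psi$ in $\R^n$, with no potential, in two regimes where the classical equation has none. Our main theorem concerns the defocusing sign. For every odd $p\ge3$, however supercritical, bound states exist if and only if $n=1$ and $s<\frac12$. In particular the defocusing Majda--McLaughlin--Tabak equation has exact solitary waves, and bounds on all Sobolev norms do not force a defocusing solution to scatter. The frequency of these waves is embedded in the continuous spectrum. We cancel the resulting radiation by gluing two humps, whose recoil is balanced by an algebraic tail of exponentially small amplitude. The key estimate is a sharp lower bound for this amplitude. For the focusing sign and $s>\frac12$ we show that bound states persist beyond the critical exponent $\frac{n+2s}{n-2s}$, for all $p<\frac{n+2}{n-2}$, and hence for every $p$ in the plane.
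\end{abstract}

\maketitle

\centerline{AMS subject classification: 35Q55, 35R11, 35C08}

\section{Introduction}

Let $s\in(0,1)$, $n\ge1$ and $p>1$. This paper is about the equation
\begin{equation}\label{NLS}
i\partial_t\psi=\Ds\psi+\kappa|\psi|^{p-1}\psi\quad\text{in }\R\times\R^n,
\end{equation}
which is defocusing for $\kappa=1$ and focusing for $\kappa=-1$. By a \emph{bound state} we mean a localized solution $\psi(t,x)=e^{-i\omega t}Q(x-vt)$, with frequency $\omega\in\R$ and velocity $v\in\R^n$. More precisely, we require
\begin{equation}\label{problem}
\begin{cases}
\Ds Q+iv\cdot\nabla Q-\omega Q+\kappa|Q|^{p-1}Q=0\quad\text{in }\R^n,\\
Q\in H^1(\R^n)\cap L^\infty(\R^n),\quad Q\not\equiv0,
\end{cases}
\end{equation}
so that mass and energy are finite. The power is \emph{supercritical} if $(n-2s)p>n+2s$.

When $s=1$ there are no bound states if the sign is defocusing, nor if the power is supercritical. A Galilean boost removes $v$, and the Pohozaev identity and the absence of embedded eigenvalues do the rest. The supercritical theory has therefore dealt with slowly decaying solutions. They were built, in the presence of a decaying potential, by D\'avila, del Pino, Musso and Wei \cite{DDMW} for $s=1$, and by Ao, Chan, Gonz\'alez and Wei \cite{ACGW} for $s<1$. These solutions behave like $|x|^{-2s/(p-1)}$ at infinity, so they belong neither to $L^2$ nor to $L^{p+1}$. This leaves open whether the supercritical fractional equation has bound states of finite energy.

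For $s<1$ there is no Galilean invariance, and the velocity is a true parameter. Travelling waves of the focusing subcritical equation were studied in \cite{HS,NR} for $s>\frac12$ and in \cite{BGLV} for $s=\frac12$. As Hong and Sire \cite{HS} point out, the variational approach breaks down for $s<\frac12$, where the symbol in \eqref{problem} changes sign. The case $n=1$, $s=\frac14$, $p=3$ is the model of wave turbulence due to Majda, McLaughlin and Tabak \cite{MMT}. With the defocusing sign it is known to carry \emph{quasisolitons}, which are long-lived pulses that keep losing energy to radiation \cite{ZGPD,RNZ,PZ}.

We show that neither of the two classical obstructions survives. Our main result is about the defocusing equation.

\begin{theorem}\label{thm1}
Let $\kappa=1$.
\begin{itemize}
\item[(a)] Let $n=1$, $0<s<\frac12$, and let $p\ge3$ be an odd integer. For every $v\neq0$, problem \eqref{problem} has a sequence of solutions $(Q_j,\omega_j)$ with distinct frequencies. Each $Q_j$ lies in $H^m(\R)$ for all $m$ and is $O(|x|^{-1-2s})$ at infinity, and $Q_j\to0$ uniformly. If $p=3$, then $Q_j\to0$ in every $H^m(\R)$.
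\item[(b)] If $n\ge2$ or $s\ge\frac12$, problem \eqref{problem} has no solution, for any $p>1$, $v$ and $\omega$.
\end{itemize}
\end{theorem}

There is no upper bound on $p$ in (a). To our knowledge, these are the first exact localized solitary waves of a defocusing equation \eqref{NLS}.

\begin{corollary}\label{cor}
Let $\kappa=1$, $n=1$, $0<s<\frac12$, and let $p\ge3$ be odd. Then \eqref{NLS} has smooth global solutions that are bounded in every $H^m(\R)$ and do not scatter in $L^2(\R)$. For $p=3$ they can be taken arbitrarily small in any given $H^m(\R)$.
\end{corollary}

For the classical defocusing supercritical equation in high dimensions, a bound on the critical Sobolev norm implies scattering \cite{KV}. The corollary shows that this principle fails for \eqref{NLS}. It also shows that the decay of small solutions proved in \cite{IP} for $s=\frac14$, $p=3$ is false if smallness is measured only in unweighted Sobolev spaces.

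For the focusing equation, set $\omega_v=\inf_\xi(|\xi|^{2s}-v\cdot\xi)$. This is the bottom of the spectrum in the moving frame.

\begin{theorem}\label{thm2}
Let $\kappa=-1$.
\begin{itemize}
\item[(a)] Let $\frac12<s<1$ and $(n-2)p<n+2$. For every $v\ne0$ and every $\omega<\omega_v$ close enough to $\omega_v$, problem \eqref{problem} has a solution.
\item[(b)] Assume that \eqref{problem} has a solution with $\omega\le\omega_v$. If $s\le\frac12$, then $p$ is not supercritical. If $s>\frac12$, then $(n-3)p<n+1$.
\end{itemize}
\end{theorem}

Part (a) covers every supercritical power in the plane, and the range $\frac{n+2s}{n-2s}<p<\frac{n+2}{n-2}$ when $n\ge3$. It is the easier of our two existence results. Its proof is a perturbation from the local ground state, as in the work of Choi, Hong and Seok \cite{CHS} on the pseudo-relativistic equation. Here the velocity takes the place of their rest mass.

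Let us describe the proof of Theorem \ref{thm1}(a). For $s<\frac12$ the function $|\xi|^{2s}$ is concave on each half-line. Hence the envelope of a wave packet of the defocusing equation obeys, to first order, a \emph{focusing} local equation. This is the origin of quasisolitons \cite{ZGPD}. It gives an approximate solution with wave number $\xi=1$ and width $1/\ve$, which we call a hump. But the symbol in \eqref{problem} vanishes at a point $\xi=-\nu<0$, so the hump emits a wave $Ae^{-i\nu x}$ that does not decay.

The idea of cancelling such a wave with a second hump comes from numerical and formal work on equations with third-order dispersion \cite{KLST,CA}; see \cite{MHO} for a rigorous relative in Hamiltonian ODE. There the humps interact through exponential tails. In our problem there is no phase space, and the interaction is of a nonlocal nature. The cusp of the symbol at $\xi=0$ gives each hump a tail of order $T|x|^{-1-2s}$. Two humps at distance $L$ exert on each other a force of order $T^2L^{-2-2s}$, which has to balance a recoil of order $A^2$.

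The main difficulty is that $T$ and $A$ are both smaller than any power of $\ve$, while the construction requires $|A|\ll T$. We prove that
\[
T=\exp\Big(-\frac{\pi+o(1)}{(p-1)\ve}\Big),\qquad |A|\le T^{1+\delta}\quad\text{for some }\delta>0 .
\]
The lower bound for $T$ comes from a truncated equation, whose solution has nonnegative Fourier transform, and from a doubling inequality for that transform. We need no lower bound for $A$. If $A=0$, a single hump is already a solution. Otherwise we obtain two humps at an exponentially large distance.

Some questions remain. The estimates for $T$ and $A$ use that the nonlinearity is a polynomial, and we do not prove Theorem \ref{thm1}(a) for other powers. In the focusing case we leave open the range $\frac{n+2}{n-2}\le p<\frac{n+1}{n-3}$, as well as frequencies above $\omega_v$.

\medskip

Sections \ref{sec:block} and \ref{sec:hump} construct one hump and determine its behavior at infinity. Section \ref{sec:linear} contains the linear theory around two humps, and Section \ref{sec:nonlinear} reduces the problem to three scalar equations. Theorem \ref{thm1} is proved in Section \ref{sec:proof} and Theorem \ref{thm2} in Section \ref{sec:focusing}.

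Throughout, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $D=-i\nabla$, $\jp x=(1+|x|^2)^{1/2}$ and $(f,g)=\Real\int f\bar g$. We write $N(u)=|u|^{p-1}u$. Its real derivative $N'(u)$ is symmetric for $(\cdot,\cdot)$. We set $\tilde f(x)=\overline{f(-x)}$, and call $f$ \emph{symmetric} if $\tilde f=f$, that is, if $\hat f$ is real.

\section{Existence of the building block}\label{sec:block}

In Sections \ref{sec:block}--\ref{sec:nonlinear} we take $\kappa=1$, $n=1$, $\alpha:=2s\in(0,1)$ and $p=2k+1$ with $k\ge1$ an integer. The scaling $Q\mapsto\lambda^{2s/(p-1)}Q(\lambda x)$ changes $(v,\omega)$ into $(\lambda^{2s-1}v,\lambda^{2s}\omega)$. After a scaling and a reflection we may thus assume $v=\alpha$. Put $c_0=\alpha(1-\alpha)/2$ and $\omega=1-\alpha+c_0\ve^2$, with $\ve>0$ small. Multiplying $Q$ by a constant, we bring the equation to the form
\begin{equation}\label{main}
a(D)Q=N(Q),\qquad a(\xi)=c_0^{-1}\big(\omega+\alpha\xi-|\xi|^\alpha\big).
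\end{equation}
We have $a(\xi)=\ve^2+(\xi-1)^2+O(|\xi-1|^3)$ near $\xi=1$, and $a>\ve^2$ elsewhere on $[0,\infty)$. On $(-\infty,0]$ the function $a$ is increasing and has one zero $-\nu$. As $\ve\to0$, $\nu$ tends to some $\nu_0\in(0,1)$, and $\beta:=a'(-\nu)$ has a positive limit. Set
\[
\delta=\nu_0/10,\qquad \tau=e^{-\pi/(2k\ve)} .
\]

Constants $C,c>0$ do not depend on $\ve$, and $o(1)$ refers to $\ve\to0$, uniformly in all other variables. We write $X\la Y$ if, for every $b>0$, one has $X\le\tau^{-b}Y$ for all small enough $\ve$, again uniformly. This notation absorbs all powers of $\ve$.

\subsection{The Green function}

Fix an even smooth function $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Fix also a smooth function $0\le\chi_+\le1$, supported in $(-\nu_0/2,3)$ and equal to $1$ on $[-2\delta,2+2\delta]$. Define symmetric kernels $K$, $K_+$ and a kernel $G$ by
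\[
\hat K=\frac1a-\frac1{\beta(\xi+\nu)},\qquad \hat K_+=\frac{\chi_+}a\ge0,\qquad G(x)=K(x)+\frac i\beta e^{-i\nu x}\one_{x>0}.
\]
Let $E(y)=\frac12e^{-|y|}$ be the Green function of $1-\partial_y^2$. We will use the following standard consequence of a dyadic decomposition: if $m$ has compact support, is smooth off the origin, and $b>0$, then
\begin{equation}\label{dyadic}
|m^{(j)}(\xi)|\le C_j|\xi|^{b-j}\ \text{ for all }j\quad\Longrightarrow\quad|\check m(x)|\le C\jp x^{-1-b}.
\end{equation}

\begin{lemma}\label{lem:kernel}
Both $K$ and $K_+$ have the form $\ve^{-1}e^{ix}\big(E(\ve x)+o(1)\jp{\ve x}^{-1-\alpha}\big)$.
\end{lemma}

\begin{proof}
Let $\chi_1(\xi)=\chi(2\xi-2)$ and $m_\ve(\eta)=\ve^2(\chi_1/a)(1+\ve\eta)$. Then $|m_\ve^{(j)}|\le C_j\jp\eta^{-2-j}$, and $m_\ve\to(1+\eta^2)^{-1}$ locally with all derivatives. The convergence therefore holds in $W^{2,1}(\R)$, so $\check m_\ve=E+o(1)\jp y^{-2}$. The kernel of $\chi_1/a$ is $\ve^{-1}e^{ix}\check m_\ve(\ve x)$.

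Let $r$ be $\hat K-\chi_1/a$ or $\hat K_+-\chi_1/a$. The following properties hold uniformly in $\ve$. The function $r$ is smooth off the origin, and is a symbol of order $-1$ at infinity. Near the origin it is a smooth function plus a term as in \eqref{dyadic} with $b=\alpha$. Hence $|\check r(x)|\le C|x|^{-1-\alpha}$ for $|x|\ge1$. Moreover $r=d/\xi+O(|\xi|^{\alpha-2})$, with the same constant $d$ at $\pm\infty$. So $r-d\xi/(1+\xi^2)$ is integrable, and $\check r$ is bounded. Thus $|\check r|\le C\jp x^{-1-\alpha}$, which is an admissible error.
\end{proof}

Call $H$ \emph{nonresonant} if $\int\jp x|H|<\infty$ and $\hat H(-\nu)=0$. For such $H$,
\[
(G-K)*H(x)=\frac i\beta\int_{-\infty}^xe^{-i\nu(x-y)}H(y)\,dy=-\frac i\beta\int_x^\infty e^{-i\nu(x-y)}H(y)\,dy,
\]
and $\beta(D+\nu)$ maps this function to $H$. Consequently
\begin{equation}\label{volterra}
|(G-K)*H(x)|\le C\int_{|y|\ge|x|}|H|,\qquad G*H\in L^1,\qquad\widehat{G*H}=\hat H/a .
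\end{equation}
The adjoint of $G*$ is convolution with $\tilde G=G-\frac i\beta e^{-i\nu x}$. The two operators agree on nonresonant functions.

\subsection{A truncated equation}

The function $w(y)=\big((k+1)\sech^2(ky)\big)^{1/(2k)}$ solves $w=E*N(w)$. It is holomorphic for $|\Imag y|<\frac\pi{2k}$, and $\hat w(\eta)=C\,|\Gamma(\frac{1+i\eta}{2k})|^2$. By Stirling's formula,
\begin{equation}\label{stirling}
\hat w>0,\qquad |\eta|^{-1}\log\hat w(\eta)\to-\tfrac\pi{2k}\quad\text{as }|\eta|\to\infty .
\end{equation}

The operator $\mathcal B\phi=E*(w^{p-1}\phi)$ is compact, self-adjoint and positive on $H^1(\R)$. By Sturm's theory its eigenvalues $\mu_0>\mu_1>\dots$ are simple, and the $j$-th eigenfunction has $j$ zeros and parity $(-1)^j$. The first two eigenfunctions are $w$ and $w'$, so $\mu_0=1$ and $\mu_1=1/p$. Put
\[
\mathcal K\phi:=E*(N'(w)\phi)=p\,\mathcal B\Real\phi+i\,\mathcal B\Imag\phi .
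\]
A symmetric function has even real part and odd imaginary part. We deduce two facts.
\begin{itemize}
\item[(K1)] The kernel of $1-\mathcal K$ is spanned by $z_1=iw$ and $z_2=w'$.
\item[(K2)] $\mathcal Kw=pw$. On symmetric functions that are $H^1$-orthogonal to $w$, all eigenvalues of $\mathcal K$ lie in $(0,1)$.
\end{itemize}

For $0\le\sigma<\frac\pi{2k}$, let $X_\sigma$ be the real Banach space of functions that are continuous on $\{|\Imag z|\le\sigma\}$, holomorphic inside, and satisfy
\[
u(-\bar z)=\overline{u(z)},\qquad\|u\|_{X_\sigma}=\sup\,\jp{\Real z}^{1+\alpha}|u(z)|<\infty .
\]
We extend $N$ to $X_\sigma$ by $N(u)(z)=u(z)^{k+1}u(-z)^k$. A symmetric kernel bounded by $\jp y^{-1-\alpha}$ acts boundedly on $X_\sigma$ by convolution along horizontal lines. Let $E_\ve(y)=\ve e^{-iy/\ve}K_+(y/\ve)$. By Lemma \ref{lem:kernel}, $E_\ve*\to E*$ in operator norm on $X_\sigma$.

\begin{lemma}\label{lem:truncated}
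For small $\ve$ there is $u_\ve\in X_0$ with $u_\ve=E_\ve*N(u_\ve)$ and $\hat u_\ve\ge0$. For each $\sigma<\frac\pi{2k}$ we have $u_\ve\to w$ in $X_\sigma$.
\end{lemma}

\begin{proof}
We use a normalized iteration of Petviashvili type (see \cite{PS}). Near $w$ in $X_\sigma$, define
\[
\Psi_\ve(u)=\frac{w(0)}{(E_\ve*N(u))(0)}\,E_\ve*N(u),
\]
and define $\Psi_0$ in the same way with $E$. Then $\Psi_\ve\to\Psi_0$ in $C^1$ near $w$, $\Psi_0(w)=w$, and $\Psi_0'(w)=\Pi\mathcal K$, where $\Pi\phi=\phi-\phi(0)w/w(0)$.

The operator $\mathcal K$ is compact on $X_\sigma$, since it maps the unit ball to uniformly Lipschitz functions with uniform exponential decay. Suppose that $\Pi\mathcal K\phi=\lambda\phi$ in the complexification of $X_\sigma$, with $\lambda\neq0$ and $\phi\ne0$. Then $\phi\in H^1(\R)$ and $\phi(0)=0$, so $\phi$ is not a multiple of $w$. Its component orthogonal to $w$ is an eigenfunction of $\mathcal K$ with eigenvalue $\lambda$. By (K2), $\Pi\mathcal K$ has spectral radius less than $1$.

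Hence, in an equivalent norm, $\Psi_\ve$ is a contraction of a small ball around $w$, uniformly for small $\ve$. The iterates $\Psi_\ve^j(w)$ converge to a fixed point, which tends to $w$ as $\ve\to0$. These iterates do not depend on $\sigma$. They have nonnegative Fourier transforms, because $\hat w>0$, $\hat E_\ve\ge0$, and $\widehat{N(u)}$ is a positive multiple of a convolution of copies of $\hat u$ and $\hat u(-\,\cdot)$. Multiplying the fixed point by a suitable constant $1+o(1)$ gives $u_\ve$.
\end{proof}

The next lemma is the key estimate. It carries the decay rate \eqref{stirling} out to wave numbers of size $1/\ve$, where $\hat u_\ve$ is far smaller than the error in the approximation $u_\ve\approx w$.

\begin{lemma}[Doubling]\label{lem:doubling}
We have $\tau\la\hat u_\ve(-1/\ve)$.
\end{lemma}

\begin{proof}
Write $N(u_\ve)=u_\ve^2\rho_\ve$ with $\rho_\ve=u_\ve^{k-1}\bar u_\ve^k$. Then $\hat\rho_\ve\ge0$, and $\hat\rho_\ve$ converges uniformly to the positive function $\widehat{w^{2k-1}}$. So $\hat\rho_\ve\ge c$ on $[-2,2]$. Since $a(\xi)\le\ve^2+C(1-\xi)^2$ on $[0,1]$, we also have $\hat E_\ve(\eta)\ge c\jp\eta^{-2}$ on $[-1/\ve,0]$. The equation reads
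\[
\hat u_\ve(\eta)=\frac{\hat E_\ve(\eta)}{(2\pi)^2}\iint\hat u_\ve(\eta_1)\hat u_\ve(\eta_2)\hat\rho_\ve(\eta-\eta_1-\eta_2)\,d\eta_1d\eta_2,
\]
and the integrand is nonnegative.

Let $\ell(R)$ be the minimum of $\hat u_\ve$ on $[-R,1-R]$. For $\eta\in[-2R,1-2R]$ we keep only the region $\eta_1,\eta_2\in[-R,1-R]$, and obtain
\[
\ell(2R)\ge c_1R^{-2}\ell(R)^2\qquad\text{for }1\le R\le\tfrac1{2\ve}.
\]
Thus $\lambda_\ve(R):=c_1\ell(R)/(4R^2)$ satisfies $\lambda_\ve(2R)\ge\lambda_\ve(R)^2$. Fix $R_0\ge1$ and write $1/\ve=2^jR$ with $R\in[R_0,2R_0)$. Iterating $j$ times gives
\[
\ve\log\lambda_\ve(1/\ve)\ge\min_{R_0\le R\le2R_0}R^{-1}\log\lambda_\ve(R).
\]
As $\ve\to0$, the right side converges to the same expression with $\hat w$ in place of $\hat u_\ve$. By \eqref{stirling}, that expression tends to $-\frac\pi{2k}$ as $R_0\to\infty$. Hence $\liminf\ve\log\hat u_\ve(-1/\ve)\ge-\frac\pi{2k}$.
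\end{proof}

We now return to the original variable. Put $\cS u(x)=e^{ix}u(\ve x)$ and
\[
q_0=\ve^{1/k}\cS u_\ve,\qquad f=N(q_0),\qquad\text{so that}\quad a(D)q_0=\chi_+(D)f .
\]

\begin{proposition}\label{prop:block}
We have $\tau\la\hat f(0)$, and
\[
|\chi(D/2\ve)f|\la\tau\jp x^{-3-3\alpha},\qquad|(1-\chi_+(D))f|\la\tau^{1+2\delta}\jp x^{-3-3\alpha}.
\]
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:doubling}, as $\hat f(0)=a(0)\ve^{1/k-1}\hat u_\ve(-1/\ve)$. Next fix $\sigma<\frac\pi{2k}$. The functions
\[
e^{\mp\sigma(D-1)/\ve}f=\ve^{2+1/k}e^{ix}N(u_\ve)(\ve x\pm i\sigma)
\]
are bounded by $C_\sigma\jp{\ve x}^{-3-3\alpha}$. If $m$ is supported on one side of $\xi=1$, then $m(D)f$ is obtained from one of them by applying the multiplier $m(\xi)e^{-\sigma|\xi-1|/\ve}$. For $m=\chi(\xi/2\ve)$, each Schwartz seminorm of this multiplier is $\la e^{-\sigma/\ve}$. For either of the two pieces of $1-\chi_+$, each seminorm is $\la e^{-\sigma(1+2\delta)/\ve}$. Since $\sigma$ can be taken arbitrarily close to $\frac\pi{2k}$, the claims follow.
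\end{proof}

\section{One hump and its asymptotic behavior}\label{sec:hump}

We now remove the truncation, at the price of one scalar defect. Let $\zeta$ be the symmetric Schwartz function with $\hat\zeta(\xi)=\chi((\xi+\nu_0)/\delta)$. For small $\ve$ we have $\hat\zeta(-\nu)=1$, and $K*\zeta$ is bounded in the Schwartz class uniformly in $\ve$.

\begin{proposition}\label{prop:hump}
For small $\ve$ there are a symmetric function $q=\ve^{1/k}\cS u$, with $u\to w$ in $X_0$, and a real number $A$, such that
\begin{equation}\label{hump}
F:=N(q)-A\zeta\ \text{ is nonresonant},\qquad q=G*F,\qquad a(D)q=F .
\end{equation}
With $T:=\hat F(0)$, we have
\begin{gather}
\tau\la T\la\tau,\qquad|A|\la\tau^{1+2\delta},\qquad|\chi(D/2\ve)F|\la\tau\jp x^{-3-3\alpha},\label{TA}\\
|q|+|q'|\le C\ve^{1/k}\jp{\ve x}^{-1-\alpha}.\label{qbound}
\end{gather}
Moreover $A$, $T$ and $q\in L^1\cap L^\infty$ depend continuously on $\ve$.
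\end{proposition}

\begin{proof}
Let $\mathcal Hg=G*(g-\hat g(-\nu)\zeta)$ and $\mathcal H_\ve=\ve^2\cS^{-1}\mathcal H\cS$. We must solve $u=\mathcal H_\ve N(u)$, and then $A=\widehat{N(q)}(-\nu)$. If $|g|\le\jp{\ve x}^{-3-3\alpha}$, then $|\hat g(-\nu)|\le C/\ve$, and \eqref{volterra} gives
\[
\ve^2|\mathcal Hg-K*g|\le C\ve\jp{\ve x}^{-2-3\alpha}.
\]
Together with Lemma \ref{lem:kernel}, this shows that $\mathcal H_\ve\to E*$ in norm, as operators from symmetric functions of size $O(\jp y^{-3-3\alpha})$ into $X_0$. By (K2), $1-\mathcal K$ is invertible on $X_0$. So there is a fixed closed ball around $w$ on which $u\mapsto u-\mathcal H_\ve N(u)$ is uniformly bi-Lipschitz and has exactly one zero. This zero tends to $w$.

We compare it with $u_\ve$. Since $q_0=\mathcal H\chi_+(D)f$, we have $\mathcal HN(q_0)-q_0=\mathcal H(1-\chi_+(D))f$. The bi-Lipschitz bound and Proposition \ref{prop:block} give
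\[
|q-q_0|\la\tau^{1+2\delta}\jp x^{-1-\alpha},\qquad|N(q)-f|\la\tau^{1+2\delta}\jp x^{-3-3\alpha}.
\]
Now \eqref{TA} follows from Proposition \ref{prop:block}, because $\chi_+(-\nu)=0$ and $\hat\zeta=0$ near the origin.

The bound \eqref{qbound} is clear for $q$, and it also holds for $F$. Next, $Dq=m(D)(F+iq)$ with $m=\xi/(a+i)$. Uniformly in $\ve$, $m$ is a constant plus a symbol of order $\alpha-1$ at infinity, and \eqref{dyadic} applies at the origin. So $\check m$ is a bounded multiple of the Dirac mass, plus a function that is bounded in $L^1$ and is $O(|x|^{-1-\alpha})$ for $|x|\ge1$. Such a kernel preserves the bound $C\jp{\ve x}^{-1-\alpha}$, as one sees by splitting the convolution at $|y|=|x|/2$. This proves \eqref{qbound}.

Finally, let $\ve_j\to\ve>0$. By \eqref{qbound} the corresponding functions $q$ are precompact in $L^1\cap L^\infty$. Every limit solves \eqref{hump} and lies in the ball of uniqueness. This gives the continuity.
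\end{proof}

The interaction of two humps is governed by the function $I:=q*F$. Put
\[
\gamma=\frac{c_0\,\Gamma(1+\alpha)\sin(\pi\alpha/2)}{\pi\omega^2}>0 .
\]

\begin{proposition}\label{prop:tails}
For every $M$ we have
\begin{gather}
|q(x)|+|q'(x)|\la\jp x^{-M}+\tau\jp x^{-1-\alpha},\label{qtail}\\
\big|\partial_x^j\big(I(x)+\gamma T^2x^{-1-\alpha}\big)\big|\la x^{-M}+\tau^2x^{-1-2\alpha-j}\qquad(x\ge2,\ j=0,1).\label{Itail}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1: the cusp.} Let $\hat K_c=\chi(\xi/\ve)/a$. Near the origin,
\[
\frac1a=\frac{c_0}{\omega+\alpha\xi}+\frac{c_0}{\omega^2}|\xi|^\alpha+r_1(\xi),\qquad|r_1^{(j)}(\xi)|\le C_j|\xi|^{2\alpha-j}.
\]
Away from $x=0$, the inverse transform of $c_0\omega^{-2}|\xi|^\alpha$ is $-\gamma|x|^{-1-\alpha}$. Using \eqref{dyadic} for $r_1$, and integration by parts for the smooth terms, we get
\begin{equation}\label{Kc}
\big|\partial_x^j\big(K_c(x)+\gamma|x|^{-1-\alpha}\big)\big|\la|x|^{-1-2\alpha-j}\qquad(|x|\ge1,\ j=0,1,2).
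\end{equation}
All derivatives of $K_c$ are bounded. The function $\hat K-\hat K_c$ is smooth, and its derivatives of positive order have $L^1$ norm $\la1$. With Lemma \ref{lem:kernel} this gives $|K-K_c|\la\jp x^{-M}$. By \eqref{volterra}, every nonresonant $H$ therefore satisfies
\begin{equation}\label{noncusp}
|(G-K_c)*H(x)|\la\jp x^{-M}\|H\|_{L^1}+\int_{|y|\ge|x|/2}|H| .
\end{equation}

\textbf{Step 2: proof of \eqref{qtail}.} Let $F_0=\chi(D/2\ve)F$. Then $K_c*F=K_c*F_0$. By \eqref{TA} and \eqref{Kc}, this function and its derivative are $\la\tau\jp x^{-1-\alpha}$. Apply \eqref{noncusp} to $F$ and $F'$. For $h=|q|+|q'|$ we obtain
\[
h(x)\la\jp x^{-M}+\tau\jp x^{-1-\alpha}+\int_{|y|\ge|x|/2}h^3 .
\]
Thus if \eqref{qtail} holds with an exponent $M_0>1$, it holds with $3M_0-1$. It holds with $1+\alpha$ by \eqref{qbound}, and so with every $M$.

\textbf{Step 3: proof of \eqref{Itail}.} By Step 2, $|F|+|F'|\la\jp x^{-M}+\tau^3\jp x^{-3-3\alpha}$. The same bound then holds for the nonresonant functions $H_j=\partial^jF*F$, $j=0,1$. We have $\partial^jI=G*H_j$ and $K_c*H_j=\partial^jK_c*\Phi$, where $\Phi=F_0*F_0$. So \eqref{noncusp} gives
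\[
|\partial^jI-\partial^jK_c*\Phi|\la x^{-M}+\tau^3x^{-2-3\alpha}.
\]
Here $\int\Phi=T^2$ and $|\Phi|\la\tau^2\jp x^{-3-3\alpha}$. For $|y|\le x/2$, \eqref{Kc} yields $|\partial^jK_c(x-y)-\partial^jK_c(x)|\la|y|x^{-2-\alpha-j}$. For $|y|>x/2$ we use the decay of $\Phi$ and $\|\partial^jK_c\|_{L^1}\la1$. It follows that
\[
|\partial^jK_c*\Phi(x)-T^2\partial^jK_c(x)|\la\tau^2x^{-2-\alpha-j}.
\]
One more application of \eqref{Kc} finishes the proof.
\end{proof}

\section{Linear theory}\label{sec:linear}

If $A=0$, then $q$ solves \eqref{main}. In this section and the next we consider values of $\ve$ for which $A\ne0$.

\subsection{The two-hump configuration}

Define $L_*=L_*(\ve)$ by
\begin{equation}\label{Lstar}
(1+\alpha)\gamma\,T^2L_*^{-2-\alpha}=\frac\nu{2\beta}A^2,
\end{equation}
and take parameters $L\in[L_*/2,2L_*]$ and $\theta\in[-\frac\pi8,\frac\pi8]$. For any function $g$ we define its left and right copies
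\[
g^l(x)=e^{i\theta}g(x+L/2),\qquad g^r=\widetilde{g^l}.
\]
Both operations commute with $a(D)$ and with $N$.

The number $|A|$ is comparable to $TL^{-1-\alpha/2}$. So \eqref{TA} gives, for small $\ve$,
\begin{equation}\label{sizes}
L\ge\tau^{-\delta},\qquad L^{-C}\le|A|\le\tau,\qquad|A|L\le1 .
\end{equation}
In particular, a quantity that is $\la L^{-c}$ is smaller than every power of $\ve$. For $|x|\ge L/2$ and $M$ large, the first term in \eqref{qtail} is smaller than the second, and $\tau L^{-1-\alpha}\la|A|L^{-\alpha/2}$. Put $Z_j=\ve^2\cS z_j$ for $j=1,2$. We conclude that, for $|x|\ge L/2$,
\begin{equation}\label{far}
|q|+|q'|\le\ve^2|A|\jp{x/L}^{-1},\qquad|\zeta|+|\zeta'|+|Z_1|+|Z_2|\le A^2\jp x^{-3}.
\end{equation}

\subsection{The linear problem in weighted spaces}

We use the norms
\[
\|\phi\|_*=\sup\,\jp{x/L}|\phi(x)|,\qquad\|g\|_{**}=\int\jp{x/L}|g(x)|\,dx .
\]
Let $X$ be the space of symmetric functions with $\|\phi\|_*<\infty$ that are continuous except for a possible jump at $x=0$. For symmetric $g$ define
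\begin{equation}\label{calG}
\mathcal Gg=G*g-\frac i\beta\,\hat g(-\nu)e^{-i\nu x}\one_{x>0}.
\end{equation}
This equals $G*g$ for $x<0$ and $\tilde G*g$ for $x>0$, so it is symmetric. With this choice each hump radiates only towards the other, and the mismatch of the two waves appears as a jump at the origin.

We have $|\mathcal Gg-K*g|(x)\le C\int_{|y|\ge|x|}|g|$, and $\jp{x/L}\le2\jp{\ve(x-y)}\jp{y/L}$. Let $K_0=\ve^{-1}\cS E$. Lemma \ref{lem:kernel} then gives
\begin{equation}\label{Gbounds}
\|\mathcal Gg-K_0*g\|_*\le\frac{o(1)}\ve\|g\|_{**},\qquad\|\mathcal Gg\|_*\le\frac C\ve\|g\|_{**},\qquad\|\mathcal G(\zeta^l+\zeta^r)\|_*\le C .
\end{equation}
The last bound uses that $K*\zeta$ is bounded in the Schwartz class.

Let $\mathcal V=N'(q^l)+N'(q^r)$, and for $\mathbf c\in\R^2$ let $Z_{\mathbf c}=\mathbf c_1Z_1+\mathbf c_2Z_2$. By \eqref{qbound},
\begin{equation}\label{Vbound}
\|\mathcal V\phi+Z_{\mathbf c}^l+Z_{\mathbf c}^r\|_{**}\le C\ve\big(\|\phi\|_*+|\mathbf c|\big).
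\end{equation}

\begin{proposition}\label{prop:linear}
For small $\ve$ and every $h\in X$ there is a unique pair $(\phi,\mathbf c)\in X\times\R^2$ with
\[
\phi=\mathcal G\big(\mathcal V\phi+Z_{\mathbf c}^l+Z_{\mathbf c}^r\big)+h,\qquad(\phi,Z_1^l)=(\phi,Z_2^l)=0 .
\]
It satisfies $\|\phi\|_*+|\mathbf c|\le C\|h\|_*$.
\end{proposition}

\begin{proof}
We first prove the estimate. If it fails, there is a sequence of solutions with $\ve\to0$, $\|\phi\|_*+|\mathbf c|=1$ and $\|h\|_*\to0$. Let $g=\mathcal V\phi+Z_{\mathbf c}^l+Z_{\mathbf c}^r$. Then
\[
|g|\le C\ve^2\big(\jp{\ve(x+L/2)}^{-2}+\jp{\ve(x-L/2)}^{-2}\big),
\]
and $\|\phi-K_0*g\|_*\to0$ by \eqref{Gbounds} and \eqref{Vbound}.

Define $U$ by $(\cS U)^l=K_0*g$. The functions $U$ are uniformly bounded and uniformly Lipschitz. Along a subsequence, $U\to U_\infty$ locally uniformly and $\mathbf c\to\mathbf c^\infty$. Since $\ve L\to\infty$, dominated convergence gives
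\[
U_\infty=E*\big(N'(w)U_\infty+\mathbf c_1^\infty z_1+\mathbf c_2^\infty z_2\big),\qquad(U_\infty,z_1)=(U_\infty,z_2)=0 .
\]
In particular $U_\infty\in H^2$. Applying $1-\partial_y^2$ and testing with $z_1,z_2$ shows that $\mathbf c^\infty=0$. Then (K1) gives $U_\infty=0$. By dominated convergence and symmetry, $\|g\|_{**}=o(\ve)$. Hence $\|\phi\|_*\to0$ by \eqref{Gbounds}, a contradiction.

For fixed parameters, $\mathcal V$ maps the unit ball of $X$ to functions of size $O(\jp x^{-3})$. Their images under $\mathcal G$ are equicontinuous on each half-line and are $O(\jp x^{-1-\alpha})$. So $\mathcal G\mathcal V$ is compact on $X$, and the system is a compact perturbation of the identity on $X\times\R^2$. Existence follows from the Fredholm alternative.
\end{proof}

\section{The nonlinear problem and the reduced equations}\label{sec:nonlinear}

We look for $Q=q^l+q^r+\phi$. Put
\[
g=N(Q)-N(q^l)-N(q^r)+Z_{\mathbf c}^l+Z_{\mathbf c}^r,\qquad H=A(\zeta^l+\zeta^r)+g,
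\]
and consider the projected problem
\begin{equation}\label{projected}
\phi=\mathcal GH,\qquad(\phi,Z_1^l)=(\phi,Z_2^l)=0 .
\end{equation}

\begin{lemma}\label{lem:nonlinear}
For small $\ve$, problem \eqref{projected} has a solution $(\phi,\mathbf c)\in X\times\R^2$ with
\begin{equation}\label{phibound}
\|\phi\|_*+|\mathbf c|\le C|A|,\qquad\|g\|_{**}\le C\ve|A| .
\end{equation}
Both $\mathbf c$ and $H\in L^1$ depend continuously on $(\ve,L,\theta)$.
\end{lemma}

\begin{proof}
Let $\|\phi\|_*\le C_1|A|$, and put
\[
\varrho=N(Q)-N(q^l)-N'(q^l)(q^r+\phi)-N(q^r).
\]
By \eqref{far} and Taylor's formula, for $x<0$ we have
\begin{gather}
|\varrho|\le C\big(|q^l|^{p-2}A^2\jp{x/L}^{-2}+|A|^3\jp{x/L}^{-3}\big),\label{rho}\\
|N'(Q)-\mathcal V|\le C\big(|q^l|^{p-2}|A|+A^2\jp{x/L}^{-2}\big).\notag
\end{gather}
The function
\[
\mathcal R(\phi):=N(Q)-N(q^l)-N(q^r)-\mathcal V\phi=\varrho+N'(q^l)q^r-N'(q^r)\phi
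\]
is symmetric, so it suffices to estimate it for $x<0$. By \eqref{qbound}, $\int|q|^{p-2}\le C$ and $\int|q|^{p-1}\le C\ve$. Using \eqref{sizes} and \eqref{far}, we find for small $\ve$
\begin{gather*}
\|\mathcal R(\phi)\|_{**}\le C\big(A^2+|A|^3L+\ve^3|A|\big)\le\ve^2|A|,\\
\|\mathcal R(\phi_1)-\mathcal R(\phi_2)\|_{**}\le C\big(|A|+A^2L\big)\|\phi_1-\phi_2\|_*\le\ve^2\|\phi_1-\phi_2\|_* .
\end{gather*}
Problem \eqref{projected} is the system of Proposition \ref{prop:linear} with $h=A\mathcal G(\zeta^l+\zeta^r)+\mathcal G\mathcal R(\phi)$. Fix $C_1$ large and then take $\ve$ small. By \eqref{Gbounds} and the contraction principle, there is a unique solution with $\|\phi\|_*\le C_1|A|$. The bounds \eqref{phibound} follow from Proposition \ref{prop:linear} and \eqref{Vbound}.

For the continuity, take a convergent sequence of parameters. Along it the functions $H$ are uniformly $O(\jp x^{-3})$. The kernels $K$ converge in $L^2$ by Plancherel's theorem, and so in $L^1$ by Lemma \ref{lem:kernel}. Hence the functions $\phi=\mathcal GH$ are equicontinuous on each half-line. Any locally uniform limit of $(\phi,\mathbf c)$ solves the limiting problem with $\|\phi\|_*\le C_1|A|$, and we conclude by uniqueness.
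\end{proof}

Let $\Lambda_1=i$ and $\Lambda_2=\partial_x$ be the generators of phase rotations and translations. Define three real, continuous functions of $(\ve,L,\theta)$ by
\[
m_0=\hat H(-\nu),\qquad m_j=-(Z_{\mathbf c},\Lambda_jq)\quad(j=1,2).
\]

\begin{lemma}\label{lem:reduction}
If $\ve$ is small and $m_0=m_1=m_2=0$, then $N(Q)$ is nonresonant, $Q=G*N(Q)$, and $Q$ solves \eqref{main}.
\end{lemma}

\begin{proof}
We have $iq=\ve^{1/k}\cS(iu)$ and $q'-iq=\ve^{1+1/k}\cS u'$. So $\mathbf c_1z_1+\mathbf c_2z_2$ is orthogonal to $iu$ and $u'$. As $\ve\to0$,
\[
(z_j,iu)\to(z_j,z_1),\qquad(z_j,u')=-(z_j',u)\to(z_j,z_2).
\]
The Gram matrix of $z_1,z_2$ is invertible, so $\mathbf c=0$. Since $m_0=0$, $H$ is nonresonant and $\phi=G*H$. It remains to note that $F^l+F^r+H=N(Q)$, and to use \eqref{volterra} and \eqref{hump}.
\end{proof}

\begin{proposition}\label{prop:reduced}
As $\ve\to0$, uniformly in $L$ and $\theta$,
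\begin{align*}
m_0&=2A\big(\cos(\nu L/2-\theta)+o(1)\big),\\
m_1&=\gamma T^2L^{-1-\alpha}\big(\sin2\theta+o(1)\big),\\
m_2&=\frac{\nu A^2}{2\beta}\big((L_*/L)^{2+\alpha}\cos2\theta-1+o(1)\big).
\end{align*}
\end{proposition}

\begin{proof}
The first formula follows from $\widehat{\zeta^l}(-\nu)=e^{i(\theta-\nu L/2)}$ and \eqref{phibound}. Now fix $j\in\{1,2\}$, and write $\Lambda=\Lambda_j$ and $h=\Lambda q^l$. By \eqref{hump}, $\Lambda F^l$ is nonresonant, and
\begin{equation}\label{zeromode}
h=\tilde G*\Lambda F^l,\qquad N'(q^l)h=\Lambda F^l+A\Lambda\zeta^l .
\end{equation}

\textbf{Step 1: testing the equation.} By \eqref{sizes} and \eqref{far},
\[
\sup_{x>0}|h|=o(A),\qquad\int_{x>0}|\Lambda F^l|=o(A).
\]
Since $m_0=O(A)$, \eqref{calG} and \eqref{zeromode} give
\begin{equation}\label{dual}
(\phi,\Lambda F^l)=(G*H,\Lambda F^l)+o(A^2)=(H,h)+o(A^2).
\end{equation}
Split $H=H_1+H_2$, where
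\[
H_1=A\zeta^l+N'(q^l)(q^r+\phi)+Z_{\mathbf c}^l,\qquad H_2=\varrho+A\zeta^r+Z_{\mathbf c}^r .
\]
We claim that $(H_2,h)=o(A^2)$. On $x>0$, both $H$ and $H_1$ have $L^1$ norm $O(A)$, so this half-line contributes $o(A^2)$. On $x<0$ we use \eqref{qbound}, \eqref{far} and \eqref{rho}:
\[
\int_{x<0}|H_2||h|\le CA^2\int|q|^{p-2}|\Lambda q|+C|A|^3\int|\Lambda q|\le C\ve A^2+C\ve^{-1}|A|^3 .
\]
This proves the claim.

Next, $(\zeta,\Lambda q)=0$, because $\hat\zeta$ and $\hat q$ are real and the symbol of $\Lambda$ is imaginary. By \eqref{zeromode} and the symmetry of $N'$,
\[
(H_1,h)=\big(q^r+\phi,\ \Lambda F^l+A\Lambda\zeta^l\big)-m_j .
\]
We insert this in \eqref{dual}, and the term $(\phi,\Lambda F^l)$ cancels. Also $(q^r,\Lambda\zeta^l)=o(A)$ by \eqref{far}. Therefore
\begin{equation}\label{force}
m_j=(q^r,\Lambda F^l)+A(\phi,\Lambda\zeta^l)+o(A^2).
\end{equation}

\textbf{Step 2: the interaction.} Since $\overline{q^r(x)}=e^{i\theta}q(L/2-x)$, we have
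\[
(q^r,\Lambda F^l)=\Real\big(e^{2i\theta}\Lambda I(L)\big).
\]
By \eqref{TA} and \eqref{sizes}, the relative error in \eqref{Itail} at $x=L$ is $\la L^{-\alpha}$. Hence
\begin{equation}\label{interaction}
\begin{split}
(q^r,\Lambda_1F^l)&=\gamma T^2L^{-1-\alpha}\big(\sin2\theta+o(1)\big),\\
(q^r,\Lambda_2F^l)&=(1+\alpha)\gamma T^2L^{-2-\alpha}\big(\cos2\theta+o(1)\big).
\end{split}
\end{equation}

\textbf{Step 3: the recoil.} By \eqref{calG} and \eqref{far}, $(\phi,\Lambda\zeta^l)=(H,\tilde G*\Lambda\zeta^l)+o(A)$. The function $\tilde G*\Lambda\zeta$ is bounded and tends to zero at $+\infty$, uniformly in $\ve$. So the parts $g$ and $A\zeta^r$ of $H$ contribute $o(A)$, and
\begin{equation}\label{recoil}
A(\phi,\Lambda\zeta^l)=A^2(G*\zeta,\Lambda\zeta)+o(A^2).
\end{equation}
For $j=1$ this is $O(A^2)=O(T^2L^{-2-\alpha})$, which is absorbed by the error in \eqref{interaction}.

For $j=2$, note that $(K*\zeta,\zeta')=0$ because $\hat K$ is real. Let $Y(x)=\int_{-\infty}^xe^{i\nu y}\zeta(y)\,dy$. Then $Y(+\infty)=1$ and $\zeta'=e^{-i\nu x}(Y''-i\nu Y')$. Thus
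\[
(G*\zeta,\zeta')=\frac1\beta\Real\int iY\big(\bar Y''+i\nu\bar Y'\big)=-\frac\nu\beta\Real\int Y\bar Y'=-\frac\nu{2\beta}.
\]
The formulas for $m_1$ and $m_2$ now follow from \eqref{force}--\eqref{recoil} and \eqref{Lstar}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof}

\subsection{Existence}

We use the Leray--Schauder continuation principle in finite dimensions \cite{LS}. Let $\Omega\subset\R^2$ be bounded and open, and let $\mathbf m:\overline\Omega\times[\ve_1,\ve_2]\to\R^2$ be continuous. Suppose that $\mathbf m\neq0$ on $\partial\Omega\times[\ve_1,\ve_2]$, and that $\mathbf m(\cdot,\ve_1)$ has nonzero degree. Then the zero set of $\mathbf m$ contains a connected set that meets both $\{\ve=\ve_1\}$ and $\{\ve=\ve_2\}$.

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
Fix any small $\ve_2>0$. We show that \eqref{main} has a solution for some $\ve\le\ve_2$. If $A$ vanishes somewhere in $(0,\ve_2]$, we take $Q=q$. Otherwise $L_*$ is continuous on $(0,\ve_2]$, and $L_*\to\infty$ as $\ve\to0$ by \eqref{sizes}.

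Write $L=tL_*(\ve)$, and regard $(m_1,m_2)$ as a function of $\ve$ and of $(\theta,t)\in[-\frac\pi8,\frac\pi8]\times[\frac12,2]$. By Proposition \ref{prop:reduced},
\[
\pm m_1>0\ \text{ for }\theta=\pm\tfrac\pi8,\qquad m_2>0\ \text{ for }t=\tfrac12,\qquad m_2<0\ \text{ for }t=2 .
\]
So the degree on this rectangle is $-1$. For each $\ve_1<\ve_2$ we obtain a connected set $\mathcal C$ of zeros of $(m_1,m_2)$ that joins $\ve=\ve_1$ to $\ve=\ve_2$.

The phase $\nu L/2-\theta$ is continuous on $\mathcal C$. If $\ve_1$ is small enough, its range contains an interval of length $2\pi$, so its cosine takes both values $\pm1$. By Proposition \ref{prop:reduced}, the continuous function $m_0/A$ changes sign on $\mathcal C$, and hence vanishes somewhere on $\mathcal C$. At that point Lemma \ref{lem:reduction} gives a solution $Q=q^l+q^r+\phi$.

In both cases $\|Q\|_{L^\infty}$ is comparable to $\ve^{1/k}$, by \eqref{far} and \eqref{phibound}. In particular $Q\not\equiv0$. We have $N(Q)=O(\jp x^{-3})$ and $Q=G*N(Q)$. So Lemma \ref{lem:kernel} and \eqref{volterra} give $Q=O(\jp x^{-1-\alpha})$. Since $|a(\xi)|\ge c|\xi|$ for large $|\xi|$, and $Q$ is bounded, induction on $m\ge0$ gives
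\[
\|Q\|_{H^{m+1}}\le C_m\big(\|Q\|_{H^m}+\|N(Q)\|_{H^m}\big)\le C_m'\|Q\|_{H^m}.
\]
Finally, $\|q\|_{L^2}\le C\ve^{1/k-1/2}$ and $\|\phi\|_{L^2}^2\le CA^2L\le C\tau$. For $p=3$ both tend to zero with $\ve$. Letting $\ve_2\to0$ produces the required sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The Sobolev norms of $\psi=e^{-i\omega t}Q(x-vt)$ are constant in time. For any $\psi_+\in L^2$, the scalar product of $e^{-it\Ds}\psi_+$ with $\psi(t)$ has modulus
\[
\frac1{2\pi}\Big|\int e^{-it(|\xi|^{2s}-v\xi)}\hat\psi_+\overline{\hat Q}\,d\xi\Big| .
\]
The phase has only one critical point, so this tends to zero by the Riemann--Lebesgue lemma. If $\psi$ scattered to $\psi_+$, the limit would be $\|Q\|_{L^2}^2$.
\end{proof}

\subsection{Non-existence}

From now on $n\ge1$, $s\in(0,1)$, $p>1$ and $\kappa=\pm1$ are arbitrary. For a solution of \eqref{problem} put
\[
P(\xi)=|\xi|^{2s}-v\cdot\xi-\omega,\qquad d\mu=(2\pi)^{-n}|\hat Q|^2d\xi,\qquad J=\int|Q|^{p+1}>0 .
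\]
We need the usual Pohozaev identities, which we prove without assuming any decay.

\begin{lemma}\label{lem:pohozaev}
For $j=1,\dots,n$,
\[
\int P\,d\mu=-\kappa J,\qquad\int\xi_j\partial_jP\,d\mu=-\kappa\,\frac{p-1}{p+1}\,J .
\]
If $s\ge\frac12$, then also $\int\partial_jP\,d\mu=0$.
\end{lemma}

\begin{proof}
The equation $P(D)Q=-\kappa N(Q)$ holds in $L^2$. Testing it with $Q$ gives the first identity.

Take a real $\varphi\in C_c^\infty(\R^n)$ equal to $x_j$ near the origin, and let $\varphi_R=R\varphi(\cdot/R)$. Test the equation with $B_RQ=\varphi_R\partial_jQ+\frac12(\partial_j\varphi_R)Q$. As $R\to\infty$,
\[
(N(Q),B_RQ)=\Big(\frac12-\frac1{p+1}\Big)\int\partial_j\varphi_R\,|Q|^{p+1}\to\frac{p-1}{2(p+1)}J .
\]
Symmetrizing in the Fourier variables, we find
\[
(P(D)Q,B_RQ)=\frac i{4(2\pi)^{2n}}\iint(\xi_j+\eta_j)\big(P(\xi)-P(\eta)\big)\hat\varphi_R(\xi-\eta)\overline{\hat Q(\xi)}\hat Q(\eta)\,d\xi\,d\eta .
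\]
Here $|\xi+\eta|\,|P(\xi)-P(\eta)|\le C|\xi-\eta|\jp{\xi-\eta}\jp\xi\jp\eta$. Substitute $\xi=\eta+z/R$. Since $\jp\xi\hat Q\in L^2$, we may pass to the limit, by dominated convergence and the continuity of translations in $L^2$. The limit is
\[
\frac12\int\eta_j\,\nabla P(\eta)\cdot\nabla\varphi(0)\,d\mu=\frac12\int\eta_j\partial_jP\,d\mu .
\]
This proves the second identity. The third follows in the same way from the test function $i\varphi_RQ$. Indeed $(N(Q),i\varphi_RQ)=0$, and $|P(\xi)-P(\eta)|\le C|\xi-\eta|\jp\xi\jp\eta$ when $s\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
For $\kappa=1$, Lemma \ref{lem:pohozaev} gives $\int\xi_j\partial_jP\,d\mu<0$ for every $j$. If $n\ge2$, rotate so that $v_n=0$. Then $\xi_n\partial_nP=2s\xi_n^2|\xi|^{2s-2}\ge0$, a contradiction. If $n=1$ and $s\ge\frac12$, then $P'$ is nondecreasing and $\int P'd\mu=0$. Hence
\[
2\mu(\R)\int\xi P'\,d\mu=\iint(\xi-\eta)\big(P'(\xi)-P'(\eta)\big)\,d\mu(\xi)\,d\mu(\eta)\ge0,
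\]
which is again a contradiction.
\end{proof}

\section{The focusing case}\label{sec:focusing}

Let $\kappa=-1$. When $s>\frac12$ and $v\ne0$, a scaling and a rotation allow us to assume $v=2se_1$. Then $\omega_v=1-2s$, and
\[
P=b+\omega_v-\omega,\qquad b(\xi)=|\xi|^{2s}-2s\xi_1+2s-1 .
\]
The function $b$ is strictly convex and has a nondegenerate minimum $b(e_1)=0$.

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Write $\omega=\omega_v-\ve^2$. Choose a positive diagonal matrix $B$ with $b(e_1+B\eta)=|\eta|^2+O(|\eta|^3)$, and set $Q(x)=\ve^{2/(p-1)}e^{ix_1}U(\ve Bx)$. The equation becomes
\[
U=\mathcal E_\ve*N(U),\qquad\hat{\mathcal E}_\ve(\eta)=\frac{\ve^2}{P(e_1+\ve B\eta)} .
\]
We claim that $\mathcal E_\ve$ converges in $L^1(\R^n)$ to the Green function $\mathcal E_0$ of $1-\Delta$.

Split $1/P$ with the cutoff $\chi_1(\xi)=\chi(2|\xi-e_1|)$. Uniformly in $\ve$, the function $r=(1-\chi_1)/P$ is smooth off the origin and is a symbol of order $-2s$ at infinity. Near the origin, $|\nabla^j(r-r(0))|\le C_j|\xi|^{1-j}$. A dyadic decomposition gives $\|\check r\|_{L^1}\le C$. This norm is invariant under affine changes of $\xi$, so $r$ contributes $O(\ve^2)$ to $\mathcal E_\ve$ in $L^1$.

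The remaining part $m_\ve(\eta)=\ve^2(\chi_1/P)(e_1+\ve B\eta)$ satisfies $|\nabla^jm_\ve|\le C_j\jp\eta^{-2-j}$. So its dyadic piece at $|\eta|\sim2^\ell$ has a kernel of $L^1$ norm at most $C2^{-2\ell}$. Also $m_\ve\to(1+|\eta|^2)^{-1}$ locally with all derivatives. The claim follows.

Since $(n-2)p<n+2$, the equation $-\Delta W+W=W^p$ has a positive radial solution with exponential decay. It is nondegenerate: the kernel of $1-\Delta-N'(W)$ in $H^1(\R^n;\mathbb C)$ is the real span of $iW,\partial_1W,\dots,\partial_nW$ \cite{Kw,We}. No nonzero element of this span is symmetric.

Let $\mathcal X$ be the space of symmetric functions in $L^2\cap C_0(\R^n)$. The map $N$ is $C^1$ on $\mathcal X$, and $\mathcal E_\ve*\to\mathcal E_0*$ in operator norm on $\mathcal X$. The operator $\phi\mapsto\mathcal E_0*(N'(W)\phi)$ is compact on $\mathcal X$ and does not have the eigenvalue $1$. The implicit function theorem gives a solution $U_\ve\in\mathcal X$ for all small $\ve$, with $U_\ve\to W$. The corresponding $Q$ is nonzero and bounded, and the equation gives $Q\in H^{2s}\subset H^1$.
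\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
The hypothesis says that $P\ge0$. In particular $\omega\le0$.

Let $s\le\frac12$. If $s<\frac12$, then $P\ge0$ forces $v=0$. In either case $\xi\cdot\nabla P=2s(P+\omega)\le2sP$. Lemma \ref{lem:pohozaev} gives $n\frac{p-1}{p+1}\le2s$, that is, $(n-2s)p\le n+2s$.

Let $s>\frac12$. There is nothing to prove for $n=1$, so let $n\ge2$ and write $\xi=(\xi_1,\xi')$. We may assume $v=0$ or $v=2se_1$. We claim that
\[
\xi'\cdot\nabla_{\xi'}P<2P\qquad\text{for }\xi'\ne0 .
\]
The left side equals $2st|\xi|^{2s}$, where $t=|\xi'|^2/|\xi|^2\in(0,1]$. Since $1-st>(1-t)^s$,
\[
P(\xi)-st|\xi|^{2s}>|\xi_1|^{2s}-v_1\xi_1-\omega=P(\xi_1,0)\ge0,
\]
which proves the claim. Summing the second identity of Lemma \ref{lem:pohozaev} over $j=2,\dots,n$, we obtain $(n-1)\frac{p-1}{p+1}<2$. This is the inequality $(n-3)p<n+1$.
\end{proof}

\begin{thebibliography}{99}

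\bibitem{ACGW} W. Ao, H. Chan, M.d.M. Gonz\'alez, J. Wei, \emph{Bound state solutions for the supercritical fractional Schr\"odinger equation}, Nonlinear Anal. 193 (2020), 111448.

\bibitem{BGLV} J. Bellazzini, V. Georgiev, E. Lenzmann, N. Visciglia, \emph{On traveling solitary waves and absence of small data scattering for nonlinear half-wave equations}, Comm. Math. Phys. 372 (2019); arXiv:1808.08134.

\bibitem{CA} D.C. Calvo, T.R. Akylas, \emph{On the formation of bound states by interacting nonlocal solitary waves}, Physica D 101 (1997), 270--288.

\bibitem{CHS} W. Choi, Y. Hong, J. Seok, \emph{On critical and supercritical pseudo-relativistic nonlinear Schr\"odinger equations}, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020); arXiv:1705.09068.

\bibitem{DDMW} J. D\'avila, M. del Pino, M. Musso, J. Wei, \emph{Standing waves for supercritical nonlinear Schr\"odinger equations}, J. Differential Equations 236 (2007), 164--198.

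\bibitem{HS} Y. Hong, Y. Sire, \emph{A new class of traveling solitons for cubic fractional nonlinear Schr\"odinger equations}, Nonlinearity 30 (2017); arXiv:1501.01415.

\bibitem{IP} A.D. Ionescu, F. Pusateri, \emph{Nonlinear fractional Schr\"odinger equations in one dimension}, J. Funct. Anal. 266 (2014), 139--176.

\bibitem{KV} R. Killip, M. Visan, \emph{Energy-supercritical NLS: critical $\dot H^s$-bounds imply scattering}, Comm. Partial Differential Equations 35 (2010), 945--987.

\bibitem{KLST} M. Klauder, E.W. Laedke, K.H. Spatschek, S.K. Turitsyn, \emph{Pulse propagation in optical fibers near the zero dispersion point}, Phys. Rev. E 47 (1993), R3844.

\bibitem{Kw} M.K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LS} J. Leray, J. Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.

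\bibitem{MMT} A.J. Majda, D.W. McLaughlin, E.G. Tabak, \emph{A one-dimensional model for dispersive wave turbulence}, J. Nonlinear Sci. 7 (1997), 9--44.

\bibitem{MHO} A. Mielke, P. Holmes, O. O'Reilly, \emph{Cascades of homoclinic orbits to, and chaos near, a Hamiltonian saddle-center}, J. Dynam. Differential Equations 4 (1992), 95--126.

\bibitem{NR} I. Naumkin, P. Rapha\"el, \emph{On small travelling waves to the mass critical fractional NLS}, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1712.04484.

\bibitem{PS} D.E. Pelinovsky, Yu.A. Stepanyants, \emph{Convergence of Petviashvili's iteration method for numerical approximation of stationary solutions of nonlinear wave equations}, SIAM J. Numer. Anal. 42 (2004), 1110--1127.

\bibitem{PZ} A. Pushkarev, V.E. Zakharov, \emph{Quasibreathers in the MMT model}, Physica D 248 (2013); arXiv:1212.1012.

\bibitem{RNZ} B. Rumpf, A.C. Newell, V.E. Zakharov, \emph{Turbulent transfer of energy by radiating pulses}, Phys. Rev. Lett. 103 (2009), 074502.

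\bibitem{We} M.I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985), 472--491.

\bibitem{ZGPD} V.E. Zakharov, P. Guyenne, A.N. Pushkarev, F. Dias, \emph{Wave turbulence in one-dimensional models}, Physica D 152--153 (2001), 573--619.

\end{thebibliography}

\end{document}
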